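\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Linear classification of C*-algebras]{The classification problem for C*-algebras as operator spaces and as Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

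\begin{abstract}
Up to *-isomorphism, separable C*-algebras are classifiable by the orbits of a Polish group action. We show that their linear classification is strictly harder: complete isomorphism and Banach space isomorphism of separable C*-algebras are both complete analytic equivalence relations. One Borel reduction serves for both relations, and its values are simple, unital, purely infinite, and exact. By a theorem of Kirchberg, the nuclear algebras of this kind form a single class. We also show that complemented embeddability of C*-algebras is a complete analytic quasi-order. As a consequence, although $3$-dimensional operator systems are smoothly classifiable, every analytic equivalence relation is Borel reducible to linear isomorphism of their C*-envelopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A C*-algebra is in particular an operator system, an operator space, and a Banach space. Nothing is lost in passing to the operator system, since a unital complete order isomorphism of C*-algebras is multiplicative. A great deal is lost if one allows \emph{complete isomorphisms}, which are the linear bijections that are completely bounded together with their inverses, or arbitrary bounded linear bijections. By theorems of Milutin \cite{Milutin} and Bessaga--Pe{\l}czy\'nski \cite{BP}, an infinite-dimensional separable commutative C*-algebra is either isomorphic to $C[0,1]$ as a Banach space, or else determined up to isomorphism by one countable ordinal. Kirchberg \cite{Kirchberg} proved that all separable nuclear C*-algebras that are not of type I are completely isomorphic to each other. These results, surveyed in \cite{Rosenthal}, might suggest that the linear classification of C*-algebras is much simpler than the algebraic one.

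Borel complexity theory allows one to test such an expectation. An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another one $F$ if some Borel map $f$ has the property that $x\mathrel{E}y$ exactly when $f(x)\mathrel{F}f(y)$. The same definition applies to quasi-orders. Three benchmarks are relevant here. The lowest consists of the \emph{smooth} relations, which reduce to equality of real numbers. The next consists of the relations that reduce to the orbit equivalence relation of a Polish group action. At the top are the \emph{complete analytic} equivalence relations, to which every analytic equivalence relation reduces. Their study was begun by Louveau and Rosendal \cite{LR}. By a theorem of Kechris and Louveau \cite{KL}, they do not reduce to any orbit equivalence relation.

The relation of *-isomorphism of separable C*-algebras lies below a Polish group action \cite{EFPRTT}, and Sabok \cite{Sabok} showed that it is maximal with this property, already on simple nuclear algebras. Ferenczi, Louveau, and Rosendal \cite{FLR} proved that isomorphism of separable Banach spaces is complete analytic. Argerami, Coskey, Kalantar, Kennedy, Lupini, and Sabok \cite{ACKKLS} deduced the same for complete isomorphism of separable operator spaces. They also proved that finitely generated operator systems are smoothly classifiable up to complete order isomorphism.

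None of these results locates the linear classification of C*-algebras. The reduction in \cite{ACKKLS} equips a Banach space with its minimal operator space structure, so it does not produce C*-algebras. The simple nuclear algebras used in \cite{Sabok} are all completely isomorphic, by Kirchberg's theorem. The nonseparability theorem of Junge and Pisier \cite{JP} does separate many C*-algebras as operator spaces, but it gives no information on exact algebras or on Banach space structure.

In this paper we determine the complexity of both problems. \emph{Complete isomorphism and Banach space isomorphism of separable C*-algebras are complete analytic equivalence relations, even on the class of simple, unital, purely infinite, exact algebras} (Theorem \ref{Theorem: main} and Corollary \ref{Corollary: complete}). Thus C*-algebras, regarded as Banach spaces, are as hard to classify as all separable Banach spaces, and strictly harder to classify than they are as C*-algebras. For simple purely infinite algebras, weakening nuclearity to exactness takes the problem from a single class to the top of the hierarchy. The theorem contains the completeness results for isomorphism from \cite{FLR} and \cite{ACKKLS}, and its proof does not use them. We also show that the maximal complexity is reached by the C*-envelopes of operator systems of dimension $3$ (Corollary \ref{Corollary: envelopes}).

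As in \cite{FLR}, we start from the normal form of an analytic quasi-order given in \cite{LR}, and we attach to each tree a space from which the projection of the tree can be read off. Isomorphisms then come from the decomposition method of Pe{\l}czy\'nski \cite{Pelczynski}. The difficulty is to show that two C*-algebras are \emph{not} isomorphic. The spaces $\ell_p$, which label the branches in \cite{FLR}, are of no use, because every separable Banach space embeds into every algebra that we consider. We replace them with the reduced C*-algebras of a family of groups assembled from finite abelian groups.

The operators on such an algebra carry a trace of the kind used by Enflo \cite{Enflo} and Davie \cite{Davie} to obstruct the approximation property. Related traces occur in the work of Szankowski on $B(\ell_2)$ \cite{Szankowski}, and chains of compact subgroups play a similar role in the work of Lafforgue and de la Salle \cite{LdlS}. A separability argument modelled on that of Johnson and Szankowski \cite{JS} shows that a separable Banach space detects only countably many of our traces. We then arrange countably many independent algebras along a tree, and make the result simple by a construction of Kumjian \cite{Kumjian}. Finally, the noncommutative Grothendieck inequality lets us recover a branch of the tree from a bounded projection.

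Section \ref{Section: statement} fixes the parametrization and states the results. The groups and their traces are constructed in Section \ref{Section: groups}, and the algebras associated with trees in Section \ref{Section: trees}. The proofs are completed in Section \ref{Section: proof}. Some routine definability computations are deferred to Appendix \ref{Appendix}.

Throughout, $\N=\{0,1,2,\dots\}$, and \emph{isomorphism} without qualification means isomorphism of Banach spaces. We write $\E_{x\in F}$ for the average over a finite set $F$. For a countable group $G$ we regard $G\subset C^*_r(G)\subset L(G)$, where $L(G)$ is the group von Neumann algebra. Its canonical trace is $\tau$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. For nuclearity and exactness we refer to \cite{BO}.

\section{The classification of separable C*-algebras}\label{Section: statement}

\subsection{Parametrization and results}

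Fix a separable infinite-dimensional Hilbert space $\cH$. Let $\Gamma=B(\cH)^{\N}$, with the standard Borel structure coming from the weak operator topology. As in \cite{FTT}, a sequence $\gamma\in\Gamma$ codes the C*-algebra that it generates. Listing the *-monomials in $\gamma$ gives, in a Borel way, a code in the sense of \cite{ACKKLS} for the underlying operator space.

\begin{theorem}\label{Theorem: main}
Let $\preceq$ be an analytic quasi-order on a standard Borel space. There is a Borel map assigning to each point $x$ a code for a separable, simple, unital, purely infinite, exact C*-algebra $X(x)$, with the following properties.
\begin{enumerate}
\item If $x\preceq y$, then there are a unital *-homomorphism $J\colon X(x)\to X(y)$ and a unital completely positive map $\Phi\colon X(y)\to X(x)$ such that $\Phi J=\id$.
\item If $x\preceq y$ and $y\preceq x$, then there is a unital complete isomorphism from $X(x)$ onto $X(y)$.
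\item If $x\not\preceq y$, then the Banach space $X(x)$ is not isomorphic to a complemented subspace of $X(y)$.
\end{enumerate}
\end{theorem}

The relations in the next corollary are analytic; see Appendix \ref{Appendix}. The corollary therefore follows at once from the theorem and \cite{KL, EFPRTT}.

\begin{corollary}\label{Corollary: complete}
Complete isomorphism and Banach space isomorphism of separable C*-algebras are complete analytic equivalence relations, and complemented embeddability is a complete analytic quasi-order. This remains true for simple, unital, purely infinite, exact algebras. In particular, neither equivalence relation is Borel reducible to an orbit equivalence relation, or to *-isomorphism of separable C*-algebras.
\end{corollary}

Taking for $\preceq$ the isomorphism relation of separable Banach spaces, one obtains a Borel assignment of simple exact C*-algebras to Banach spaces that preserves and reflects isomorphism. The following consequence should be compared with the smoothness theorem of \cite{ACKKLS}.

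\begin{corollary}\label{Corollary: envelopes}
For every analytic equivalence relation $E$ there is a Borel assignment $x\mapsto\mathcal S_x$ of $3$-dimensional operator systems such that the following are equivalent:
\begin{enumerate}
\item $x\mathrel{E}y$;
\item the C*-envelopes of $\mathcal S_x$ and $\mathcal S_y$ are completely isomorphic;
\item the C*-envelopes of $\mathcal S_x$ and $\mathcal S_y$ are isomorphic as Banach spaces.
\end{enumerate}
\end{corollary}

\subsection{Analytic quasi-orders and trees}

A \emph{node} is a pair $\sigma=(t,m)\in 2^{<\N}\times\N^{<\N}$ of sequences of equal length. A \emph{tree} is a nonempty set $S$ of nodes that is closed under initial segments. We write $\subseteq$ for the initial segment relation, $[S]$ for the set of infinite branches of $S$, and $\pi$ for the first coordinate of a node or of a branch. Thus $\pi[S]=\{\pi(\alpha):\alpha\in[S]\}$ is a subset of $2^{\N}$. An \emph{embedding} of a tree $S$ into a tree $S'$ is an injection that preserves $\subseteq$ and $\pi$, and hence lengths. Its range is a subtree of $S'$.

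\begin{lemma}[Louveau--Rosendal]\label{Lemma: LR}
Let $\preceq$ be an analytic quasi-order on $2^{\N}$. There is a continuous assignment $x\mapsto S_x$ of trees such that $\pi[S_x]=\{u:u\preceq x\}$, and $S_x$ embeds into $S_y$ whenever $x\preceq y$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.4]{LR} there is a tree $\mathcal T$ on $2\times2\times\N$ with the following two properties. First, $x\preceq y$ if and only if some $\alpha\in\N^{\N}$ satisfies $(x|n,y|n,\alpha|n)\in\mathcal T$ for all $n$. Second, if $(t,t',m)$ and $(t',t'',m')$ are in $\mathcal T$, then so is $(t,t'',m+m')$. Let $S_x$ consist of the nodes $(t,m)$, of any length $n$, such that $(t,x|n,m)\in\mathcal T$. If $\alpha$ witnesses $x\preceq y$, then $(t,m)\mapsto(t,m+\alpha|n)$ is an embedding of $S_x$ into $S_y$.
\end{proof}

\section{A family of reduced group C*-algebras}\label{Section: groups}

In this section we construct groups $G_\omega$, indexed by $\omega\in2^{\N}$, whose reduced C*-algebras can be told apart by bounded linear maps.

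\subsection{The groups}

Fix disjoint sets $V_k$ with $|V_k|=2^k$ for $k\in\N$, and put $V_{-1}=\emptyset$. Let $\Theta$ be the graph in which every vertex of $V_k$ is joined to every vertex of $V_{k+1}$, and let $E_k$ be the set of these edges. The graph $\Theta$ is bipartite. Every vertex in $V_k$ has the same set of neighbours, $W_k=V_{k-1}\cup V_{k+1}$.

Let $H_k=(\Z/2)^{k+3}$, and let $H_k^1$ be the set of vectors with first coordinate $1$. Note that $|W_k|\le|H^1_k|$. Call a character of $H_k$ \emph{flat} if it is constant on $H_k^1$. There are two flat characters, and every other character takes each of the values $\pm1$ on half of $H_k^1$. Put $\eta_k=2^{-k/4}$.

\begin{lemma}\label{Lemma: labels}
There are an integer $k_0\ge1$ and injections $\kappa^0_k,\kappa^1_k\colon W_k\to H_k^1$, for $k\in\N$, such that for all $k\ge k_0$ and all non-flat characters $\chi,\psi$ of $H_k$:
\begin{enumerate}
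\item[(a)] $\left|\E_{w\in V}\,\chi(\kappa^i_kw)\right|\le\eta_k$ for $i\in\{0,1\}$ and $V\in\{V_{k-1},V_{k+1}\}$;
\item[(b)] $\left|\E_{w\in V_{k-1}}\,\chi(\kappa^0_kw)\psi(\kappa^1_kw)\right|\le\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa_k^0$ and $\kappa_k^1$ independently and uniformly among all injections. Let $U\subset W_k$ be nonempty and let $\chi$ be non-flat. Hoeffding's inequality for sampling without replacement \cite[Section 6]{Hoeffding} gives
\[
\Pr\Big(\Big|\sum_{w\in U}\chi(\kappa_k^iw)\Big|\ge d\Big)\le2\exp\Big(-\frac{d^2}{2|U|}\Big).
\]
So each instance of (a) fails with probability at most $2\exp(-2^{k/2-2})$. For (b), condition on $\kappa_k^1$ and split $V_{k-1}$ into two parts according to the sign of $\psi(\kappa_k^1w)$. Applying the inequality to each part with $d=\eta_k2^{k-2}$, we see that an instance of (b) fails with probability at most $4\exp(-2^{k/2-4})$. There are at most $2^{2k+7}$ instances in all, so a suitable pair exists for all large $k$. For the remaining $k$ take any injections.
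\end{proof}

Let $\omega\in2^{\N}$. For $v\in V_k$ take a copy $H_v$ of $H_k$, and for a neighbour $w$ of $v$ let $h_{v,w}\in H_v$ be the element $\kappa_k^{\omega(k)}(w)$. Define $G_\omega$ to be the quotient of the free product of all the groups $H_v$ by the relations
\[
h_{v,w}=h_{w,v}\qquad(vw\text{ an edge of }\Theta).
\]
For an edge $e=vw$ we denote this common element of $G_\omega$ by $z_e^\omega$. Its square is $1$.

\begin{proposition}\label{Proposition: groups}
Each of the maps $H_v\to G_\omega$ is injective, and $G_\omega$ is exact.
\end{proposition}

\begin{proof}
Consider the poset consisting of the vertices of $\Theta$, the edges of $\Theta$, and one more point $o$, where $v<e<o$ whenever $v$ is an endpoint of $e$. Its geometric realization is the cone over the barycentric subdivision of $\Theta$, so it is simply connected. Attach the group $H_v$ to $v$, the group $\Z/2$ to $e$, and the trivial group to $o$. For $e=vw$, embed $\Z/2$ into $H_v$ by means of $h_{v,w}$. This is a simple complex of groups in the sense of \cite[Chapter II.12]{BH}, and its direct limit is $G_\omega$.

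Make each triangle $(v,e,o)$ a Euclidean isosceles triangle with a right angle at $e$ and hypotenuse of length $1$. The links in the local developments are as follows.
\begin{itemize}
\item At $o$ the link is $\Theta$, with edges of length $\pi/2$.
\item At $e$ it is a cycle of four edges of length $\pi/2$.
\item At $v$ it is the Cayley graph of $H_v$ with respect to the involutions $h_{v,w}$, with edges of length $\pi/2$.
\end{itemize}
The last graph has no loops or multiple edges, since the $h_{v,w}$ are distinct and nonzero. It is bipartite, since they all lie in $H_k^1$. Hence every injective loop in every link has length at least $2\pi$, and the complex of groups is nonpositively curved.

By \cite[Theorem II.12.28]{BH}, a nonpositively curved simple complex of groups over a simply connected base, with finitely many shapes of cells, is strictly developable and has a CAT(0) development. In particular the local groups embed into $G_\omega$.

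In the development, the four triangles around a vertex of type $e$ form a unit square. So $G_\omega$ acts on a CAT(0) square complex, and each vertex stabilizer is trivial or conjugate to some $H_v$. A countable group that acts on a finite-dimensional CAT(0) cube complex with exact vertex stabilizers is exact, by a theorem of Guentner and Niblo \cite{GN}. Neither of the two theorems just quoted requires local finiteness.
\end{proof}

\subsection{A trace on bounded operators}

Put $D_\omega=C^*_r(G_\omega)$ and $M_\omega=L(G_\omega)$. For a bounded linear map $R\colon D_\omega\to M_{\omega'}$ define
\[
\beta_k(R)=\E_{e\in E_k}\,\tau\big(R(z_e^\omega)\,z_e^{\omega'}\big).
\]

\begin{lemma}\label{Lemma: step}
Let $k\ge k_0$, and let $R\colon D_\omega\to M_{\omega'}$ be bounded.
\begin{enumerate}
\item If $\omega(k)=\omega'(k)$, then $|\beta_{k-1}(R)-\beta_k(R)|\le2\eta_k\|R\|$.
\item If $\omega(k)\ne\omega'(k)$, then $|\beta_{k-1}(R)|\le2\eta_k\|R\|$.
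\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=\omega(k)$ and $j=\omega'(k)$. Fix $v\in V_k$ and a function $c\colon W_k\to\C$. Let $\iota\colon H_k\to G_{\omega'}$ be the embedding with range $H_v$. For a character $\chi$ of $H_k$ define
\[
x_\chi=\sum_{w\in W_k}c(w)\chi(\kappa^j_kw)\,z^\omega_{vw}\in D_\omega,
\qquad
y_\chi=\sum_{h\in H_k}\chi(h)\,\iota(h)\in M_{\omega'}.
\]
Since $\iota$ is injective, $y_\chi$ is $|H_k|$ times a projection of trace $1/|H_k|$. Thus $\|y_\chi\|_1=1$. The element $x_\chi$ lies in the commutative C*-algebra of $H_v\subset G_\omega$, so
\[
\|x_\chi\|=\max_\psi\Big|\sum_{w\in W_k}c(w)\chi(\kappa^j_kw)\psi(\kappa^i_kw)\Big|,
\]
where $\psi$ ranges over the characters of $H_k$. Orthogonality of characters, together with $\iota(\kappa_k^jw)=z_{vw}^{\omega'}$, gives
\begin{equation}\label{eq: average}
\Big|\sum_{w\in W_k}c(w)\,\tau\big(R(z_{vw}^\omega)z_{vw}^{\omega'}\big)\Big|
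=\big|\E_\chi\,\tau(R(x_\chi)y_\chi)\big|\le\|R\|\;\E_\chi\|x_\chi\|.
\end{equation}

Suppose that $i=j$. Let $c$ be the uniform probability on $V_{k-1}$ minus the uniform probability on $V_{k+1}$. The sum in the formula for $\|x_\chi\|$ vanishes if $\chi\psi$ is flat. Otherwise its modulus is at most $2\eta_k$, by Lemma \ref{Lemma: labels}(a). Averaging \eqref{eq: average} over $v\in V_k$ proves (1).

Suppose that $i\ne j$, and let $c$ be the uniform probability on $V_{k-1}$. If $\chi$ is not flat, then $\|x_\chi\|\le\eta_k$: use Lemma \ref{Lemma: labels}(a) for flat $\psi$, and Lemma \ref{Lemma: labels}(b) for the other $\psi$. If $\chi$ is flat, then $\|x_\chi\|\le1$, and the proportion of flat characters is $2^{-k-2}\le\eta_k$. Hence $\E_\chi\|x_\chi\|\le2\eta_k$, and averaging over $v$ proves (2).
\end{proof}

Put $\varepsilon_k=2\sum_{l>k}\eta_l$, so that $\varepsilon_k\to0$. By Lemma \ref{Lemma: step}(1), for every bounded $R\colon D_\omega\to M_\omega$ the limit $\beta(R)=\lim_k\beta_k(R)$ exists, and
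\begin{equation}\label{eq: tail}
|\beta(R)-\beta_k(R)|\le\varepsilon_k\|R\|\qquad(k\ge k_0).
\end{equation}

\begin{lemma}\label{Lemma: beta}
The linear functional $\beta$ on the bounded maps from $D_\omega$ to $M_\omega$ has the following properties.
\begin{enumerate}
\item It takes the value $1$ on the inclusion map.
\item $|\beta(R)|\le\sup_e\|R(z_e^\omega)\|_2$.
\item On bounded sets it is continuous for pointwise weak* convergence.
\item It vanishes on maps of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements hold for each $\beta_k$, and they pass to the limit by \eqref{eq: tail}. For (4) let $R=\varphi(\cdot)y$, with $\varphi\in D_\omega^*$ and $y\in M_\omega$. For fixed $v\in V_k$, the elements $z^\omega_{vw}$ with $w\in V_{k+1}$ are distinct elements of $G_\omega$, so they are orthonormal with respect to $\tau$. The Cauchy--Schwarz and Bessel inequalities give $|\beta_k(R)|\le2^{-(k+1)/2}\|\varphi\|\,\|y\|_2$.
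\end{proof}

\subsection{Factorization through a separable space}

\begin{definition}
We say that $\omega\in2^{\N}$ \emph{occurs} in a Banach space $Z$ if there are bounded linear maps $T\colon D_\omega\to Z$ and $P\colon Z\to M_\omega$ such that $\beta(PT)\ne0$.
\end{definition}

\begin{proposition}\label{Proposition: countable}
Only countably many $\omega$ occur in a given separable Banach space.
\end{proposition}

\begin{proof}
Suppose that uncountably many $\omega$ occur in the separable space $Z$. Then there is $\delta>0$ such that, for uncountably many $\omega$, we can choose contractions $T_\omega$ and $P_\omega$ with $|\beta(P_\omega T_\omega)|>3\delta$. Fix $k\ge k_0$ with $\varepsilon_k<\delta$. Since $Z^{E_k}$ is separable, there is an infinite set of these parameters, any two of which satisfy
\[
\|T_\omega(z_e^\omega)-T_{\omega'}(z_e^{\omega'})\|<\delta\qquad(e\in E_k).
\]
Choose $\omega$ and $\omega'$ in this set that differ at some coordinate greater than $k$, and let $l$ be the first such coordinate.

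Consider the contraction $R=P_{\omega'}T_\omega\colon D_\omega\to M_{\omega'}$. Apply Lemma \ref{Lemma: step}(1) at the coordinates $k+1,\dots,l-1$, and Lemma \ref{Lemma: step}(2) at $l$. This gives $|\beta_k(R)|\le\varepsilon_k<\delta$. On the other hand, by \eqref{eq: tail},
\[
|\beta_k(R)|\ge|\beta_k(P_{\omega'}T_{\omega'})|-\delta\ge|\beta(P_{\omega'}T_{\omega'})|-2\delta>\delta.
\]
This is a contradiction.
\end{proof}

\section{C*-algebras associated with trees}\label{Section: trees}

\subsection{Algebras of functions on a tree}

Let $\bo=(\omega_t)_{t\in2^{<\N}}$ be a family of elements of $2^{\N}$, to be chosen in Lemma \ref{Lemma: generic}. Put
\[
\Lambda=\bigoplus_{t\in2^{<\N}}G_{\omega_t}.
\]
This group is exact, being an increasing union of finite products of exact groups. For a finite or infinite binary sequence $u$, let $\Lambda_u$ be the sum of the $G_{\omega_t}$ over the finite sequences $t\subseteq u$. Let $B_u=C^*_r(\Lambda_u)\subset C^*_r(\Lambda)$, and let $Q_u\colon C^*_r(\Lambda)\to B_u$ be the trace-preserving conditional expectation.

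For a tree $S$ put $K_S=S\cup[S]$. Identifying a point of $K_S$ with the set of its finite initial segments makes $K_S$ a closed subset of $2^S$. It is thus a compact metrizable space, and $S$ is dense in it. For $\sigma\in S$ let $p_\sigma\in C(K_S)$ be the indicator function of $\{\rho:\sigma\subseteq\rho\}$. Define
\[
A_S=\overline{\operatorname{span}}\,\{p_\sigma\otimes b:\sigma\in S,\ b\in B_{\pi(\sigma)}\}\subset C(K_S,C^*_r(\Lambda)).
\]
The product $p_\sigma p_{\sigma'}$ is zero unless one of the two nodes extends the other, and the algebras $B_t$ increase with $t$. So $A_S$ is a separable unital exact C*-algebra. Its center contains $C(K_S)$.

\begin{lemma}\label{Lemma: A}
Let $S$ be a tree.
\begin{enumerate}
\item If $S'\supset S$ is a tree, then restriction to $K_S$ is a *-homomorphism from $A_{S'}$ onto $A_S$. It has a right inverse $j\colon A_S\to A_{S'}$, which is a unital *-homomorphism satisfying $j(p_\sigma\otimes b)=p_\sigma\otimes b$.
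\item If $u\in\pi[S]$, then $B_u$ is isomorphic to a complemented subspace of $A_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction sends $p_\sigma\otimes b$ to $p_\sigma\otimes b$ if $\sigma\in S$, and to $0$ otherwise. Let $r\colon K_{S'}\to K_S$ send a point to its longest initial segment, finite or infinite, that lies in $K_S$. Then $p_\sigma\circ r=p_\sigma$ for $\sigma\in S$. So $r$ is continuous, and $j(f)=f\circ r$ is as required.

(2) Let $\alpha\in[S]$ satisfy $\pi(\alpha)=u$. Write $\rho\wedge\alpha$ for the longest common initial segment of $\rho$ and $\alpha$. For $b\in B_u$ put $(Tb)(\rho)=Q_{\pi(\rho\wedge\alpha)}(b)$. This defines a contraction into the bounded functions on $K_S$. If $b\in B_{u|n}$, then
\[
Tb=1\otimes Q_{u|0}(b)+\sum_{i=1}^np_{\alpha|i}\otimes\big(Q_{u|i}(b)-Q_{u|(i-1)}(b)\big)\in A_S.
\]
Such $b$ are dense in $B_u$, so $T$ maps $B_u$ into $A_S$. Evaluation at $\alpha$ maps $A_S$ into $B_u$ and is a left inverse of $T$.
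\end{proof}

For nonempty $t\in2^{<\N}$, let $S^{(t)}$ be the tree of all nodes $\sigma$ such that $t\not\subseteq\pi(\sigma)$.

\begin{lemma}\label{Lemma: generic}
The family $\bo$ can be chosen so that, for every nonempty $t$, the parameter $\omega_t$ does not occur in $A_{S^{(t)}}$.
\end{lemma}

\begin{proof}
Give the space of all families $\bo$ the product of the coin-tossing measures. Fix $t$, and let $\mathcal B_t$ be the set of $\bo$ for which $\omega_t$ occurs in $A_{S^{(t)}}$. This set is analytic by Lemma \ref{Lemma: analytic}, and hence measurable.

The functions in $A_{S^{(t)}}$ take values in the reduced C*-algebra of $\bigoplus_{t'\ne t}G_{\omega_{t'}}$, and as a C*-algebra $A_{S^{(t)}}$ does not depend on $\omega_t$. By Proposition \ref{Proposition: countable}, every section of $\mathcal B_t$ in the direction of the coordinate $t$ is countable. So $\mathcal B_t$ is null by Fubini's theorem. Choose $\bo$ outside the union of the sets $\mathcal B_t$.
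\end{proof}

From now on $\bo$ is fixed as in Lemma \ref{Lemma: generic}. It does not depend on any tree or quasi-order.

\subsection{Simple algebras}

Let $A_S$ act on $\cH_S=\ell^2(S)\otimes\ell^2(\Lambda)$ by
\[
f(\delta_\sigma\otimes\xi)=\delta_\sigma\otimes f(\sigma)\xi.
\]
This representation is faithful, because $S$ is dense in $K_S$. Its range contains no nonzero compact operator. Indeed, $\Lambda$ is infinite, and $\|b\delta_g\|=\|b\|_2$ for all $b\in C^*_r(\Lambda)$ and $g\in\Lambda$.

Put $\cF_S=\bigoplus_{n\ge1}\cH_S^{\otimes n}$, and let $A_S$ act on the first tensor factor of each summand. For $\xi\in\cH_S$ let $s(\xi)$ be the creation operator $\zeta\mapsto\xi\otimes\zeta$. Define $X_S\subset B(\cF_S)$ to be the C*-algebra generated by $A_S$ and the operators $s(\xi)$. The map $s$ is linear, and
\begin{equation}\label{eq: relations}
s(\zeta)^*s(\xi)=\langle\xi,\zeta\rangle1,\qquad a\,s(\xi)=s(a\xi)\qquad(\xi,\zeta\in\cH_S,\ a\in A_S).
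\end{equation}

The algebra $X_S$ is the Toeplitz--Pimsner algebra of the $A_S$-correspondence $\cH_S\otimes A_S$, in the faithful representation induced from $\cH_S$. We use three published facts about it.
\begin{itemize}
\item It is the universal unital C*-algebra generated by a unital copy of $A_S$ and a linear map $s$ satisfying \eqref{eq: relations} \cite[Theorem 3.4]{Pimsner}.
\item It is simple and purely infinite, because $A_S$ is separable and unital and acts faithfully on $\cH_S$ without nonzero compact operators \cite[Proposition 2.1 and Theorem 2.8]{Kumjian}.
\item It is exact, because $A_S$ is exact \cite{DS}.
\end{itemize}

Let $(\xi_i)_{i\in S\times\Lambda}$ be the standard orthonormal basis of $\cH_S$, and put $s_i=s(\xi_i)$. For a finite word $\mu=i_1\cdots i_n$ put $s_\mu=s_{i_1}\cdots s_{i_n}$, with $s_\emptyset=1$. By \eqref{eq: relations}, $X_S$ is the closed span of the elements $s_\mu as_\nu^*$ with $a\in A_S$. Compression to the first summand of $\cF_S$ kills such an element unless $\mu=\nu=\emptyset$. It therefore defines a conditional expectation
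\[
\Psi\colon X_S\to A_S.
\]

\begin{lemma}\label{Lemma: functorial}
If $S$ embeds into $S'$, then there are a unital *-homomorphism $J\colon X_S\to X_{S'}$ and a unital completely positive map $\Phi\colon X_{S'}\to X_S$ such that $\Phi J=\id$.
\end{lemma}

\begin{proof}
The algebra $X_S$ depends only on the ordered set $S$ and the map $\pi$, so we may assume that $S\subset S'$. The subspace $\cH_S\subset\cH_{S'}$ is invariant under $A_{S'}$, and $f\in A_{S'}$ acts on it as $f|_{K_S}$. In particular $j(a)$ acts on it as $a$, where $j$ is the map of Lemma \ref{Lemma: A}(1). Universality gives a unital *-homomorphism $J$ with $J(a)=j(a)$ and $J(s(\xi))=s(\xi)$ for $\xi\in\cH_S$.

Let $\Phi$ be the compression to $\cF_S\subset\cF_{S'}$. It sends $s_\mu fs_\nu^*$ to $s_\mu(f|_{K_S})s_\nu^*$ if all letters of $\mu$ and $\nu$ lie in $S\times\Lambda$, and to $0$ otherwise. So $\Phi$ takes values in $X_S$, and $\Phi J=\id$.
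\end{proof}

\begin{lemma}\label{Lemma: square}
The algebra $X_S$ is completely isomorphic to $c_0(X_S)$, and hence to $X_S\oplus X_S$.
\end{lemma}

\begin{proof}
Choose distinct elements $g_n\in\Lambda$, and put $v_n=s(\delta_\emptyset\otimes\delta_{g_n})$, where $\emptyset$ is the root of $S$. These are isometries with orthogonal ranges. For $a\in A_S$ we have $v_n^*av_n=\tau(a(\emptyset))1$. If $\mu$ or $\nu$ is nonempty, then $v_n^*s_\mu as_\nu^*v_n=0$ for large $n$. Hence there is a state $\varphi$ on $X_S$ such that $v_n^*xv_n\to\varphi(x)1$ in norm for every $x\in X_S$. Clearly $\varphi(v_nxv_n^*)=0$.

It follows that the completely bounded map $x\mapsto(v_n^*xv_n-\varphi(x)1)_n$ from $X_S$ to $c_0(X_S)$ is a left inverse of the *-homomorphism $(x_n)_n\mapsto\sum_nv_nx_nv_n^*$. Write $\approx$ for complete isomorphism. Then, for some operator space $W$,
\[
X_S\approx c_0(X_S)\oplus W\approx c_0(X_S)\oplus c_0(X_S)\oplus W\approx c_0(X_S)\oplus X_S\approx c_0(X_S).\qedhere
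\]
\end{proof}

\section{Recovering the projection of a tree}\label{Section: proof}

\subsection{Complemented subspaces}

The following proposition shows that the Banach space $X_S$ determines the set $\pi[S]$.

\begin{proposition}\label{Proposition: recover}
Let $S$ be a tree and let $u\in2^{\N}$. Then $B_u$ is isomorphic to a complemented subspace of $X_S$ if and only if $u\in\pi[S]$.
\end{proposition}

The proof uses a decomposition of the von Neumann algebra $N=X_S^{**}$. We regard $A_S^{**}$ as a subalgebra of $N$, and put
\[
q=1-\sum_is_is_i^*\in N.
\]
This is a projection, and $qs(\xi)=0$ for all $\xi\in\cH_S$. Therefore $qs_\mu^*s_\nu q=0$ for $\mu\ne\nu$, and the projections $s_\mu qs_\mu^*$ are mutually orthogonal.

\begin{lemma}\label{Lemma: bidual}
With this notation the following hold.
\begin{enumerate}
\item The projection $q$ commutes with $A_S^{**}$, and $qxq=q\Psi(x)$ for $x\in X_S$.
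\item If $c$ is a central projection of $A_S^{**}$, then $\widetilde c=\sum_\mu s_\mu qcs_\mu^*$ is a central projection of $N$.
\item The identity map of $(1-\widetilde1)N$ is a pointwise weak* limit of contractions of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in A_S$, the relations \eqref{eq: relations} give
\begin{equation}\label{eq: expansion}
a(1-q)=\sum_is(a\xi_i)s_i^*.
\end{equation}
Hence $qa(1-q)=0$. The same holds for $a^*$, so $q$ commutes with $A_S$ and with its weak* closure. The formula for $qxq$ is clear on the elements $s_\mu as_\nu^*$.

(2) By (1), $\widetilde c$ is a sum of mutually orthogonal projections. It satisfies $\widetilde c=qc+\sum_is_i\widetilde cs_i^*$. Thus $\widetilde cs_i=s_i\widetilde c$, and $\widetilde c$ commutes with all the operators $s(\xi)$ and $s(\xi)^*$. By \eqref{eq: expansion} it commutes with $a(1-q)$ for $a\in A_S$. It commutes with $aq$ as well, because $q\widetilde c=\widetilde cq=qc$.

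(3) Since $q\le\widetilde1$, equation \eqref{eq: expansion} shows that $(1-\widetilde1)N$ is generated as a von Neumann algebra by the elements $(1-\widetilde1)s_i$. The isometries $s_i$ generate a copy of the nuclear C*-algebra $\cO_\infty$. So $(1-\widetilde1)N$ is isomorphic to a direct summand of $\cO_\infty^{**}$. The bidual of a nuclear C*-algebra is semidiscrete (see \cite{BO}), and this gives (3).
\end{proof}

We also need the noncommutative little Grothendieck inequality of Pisier and Haagerup \cite{Haagerup}. It states that for every bounded linear map $P$ from a C*-algebra $X$ to a Hilbert space there are states $\varphi,\psi$ on $X$ such that
\begin{equation}\label{eq: Grothendieck}
\|Px\|^2\le\|P\|^2\big(\varphi(x^*x)+\psi(xx^*)\big)\qquad(x\in X).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Proposition: recover}]
If $u\in\pi[S]$, use Lemma \ref{Lemma: A}(2) and the expectation $\Psi$. For the converse, suppose that $u\notin\pi[S]$, and that $T\colon B_u\to X_S$ and $P\colon X_S\to B_u$ are bounded linear maps with $PT=\id$. Let $\bar P\colon N\to L(\Lambda)$ be the weak* continuous extension of $P$.

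For $n\ge1$ put $t_n=u|n$. Let $D_n\subset B_u$ and $M_n\subset L(\Lambda)$ be the reduced C*-algebra and the von Neumann algebra of the summand $G_{\omega_{t_n}}$. Let $F_n\colon L(\Lambda)\to M_n$ be the normal trace-preserving conditional expectation. For a bounded linear map $U\colon D_n\to N$ define
\[
\gamma_n(U)=\beta(F_n\bar PU).
\]
By Lemma \ref{Lemma: beta}, the linear functional $\gamma_n$ vanishes on maps of finite rank, and on bounded sets it is continuous for pointwise weak* convergence. Moreover $T_n=T|_{D_n}$ satisfies $\gamma_n(T_n)=1$.

Consider the central projections
\[
c_n=\sum_{\sigma\in S,\ \pi(\sigma)=t_n}p_\sigma\in A_S^{**}.
\]
We split $T_n$ into three parts by multiplying with central projections of $N$:
\begin{equation}\label{eq: split}
T_n=(1-\widetilde1)T_n+(\widetilde1-\widetilde c_n)T_n+\widetilde c_nT_n.
\end{equation}

\smallskip
\emph{The first part.} By Lemma \ref{Lemma: bidual}(3), the map $(1-\widetilde1)T_n$ is a pointwise weak* limit of a bounded net of maps of finite rank. Hence $\gamma_n((1-\widetilde1)T_n)=0$.

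\smallskip
\emph{The second part.} For a finite set $\Sigma$ of words put $q_\Sigma=\sum_{\mu\in\Sigma}s_\mu qs_\mu^*$. These projections increase to $\widetilde1$. So $(\widetilde1-\widetilde c_n)T_n$ is the pointwise weak* limit of the maps
\[
U_\Sigma(b)=q_\Sigma(\widetilde1-\widetilde c_n)T(b)q_\Sigma,
\]
which have norm at most $\|T\|$. By Lemma \ref{Lemma: bidual}(1) we have $U_\Sigma=\sum_{\mu,\nu\in\Sigma}U_{\mu\nu}$, where
\[
U_{\mu\nu}(b)=s_\mu\,q\,(1-c_n)\,\Psi\big(s_\mu^*T(b)s_\nu\big)\,s_\nu^*.
\]
Let $S_n=S\cap S^{(t_n)}$, and let $j\colon A_{S_n}\to A_S$ be as in Lemma \ref{Lemma: A}(1). Then
\[
(1-c_n)a=(1-c_n)\,j\big(a|_{K_{S_n}}\big)\qquad(a\in A_S).
\]
To see this it is enough to take $a=p_\sigma\otimes b$. If $\sigma\in S_n$, then $j(a|_{K_{S_n}})=a$. If $\sigma\notin S_n$, then $p_\sigma\le c_n$ and both sides vanish.

Thus $U_{\mu\nu}$ factors boundedly through $A_{S_n}$. By Lemma \ref{Lemma: A}(1) the identity of $A_{S_n}$ factors through $A_{S^{(t_n)}}$, and $\omega_{t_n}$ does not occur in the latter space. Therefore $\gamma_n(U_{\mu\nu})=0$. Summing and passing to the limit, we get $\gamma_n((\widetilde1-\widetilde c_n)T_n)=0$.

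\smallskip
\emph{The third part.} The open sets $O_n=\{\rho\in K_S:t_n\subseteq\pi(\rho)\}$ decrease. Their intersection is empty, because $u\notin\pi[S]$. A state on $A_S$ restricts to a Borel probability measure on $K_S$, and its value at $c_n$ is the measure of $O_n$. Hence the projections $c_n$ decrease to $0$, and so do the projections $\widetilde c_n$.

Apply \eqref{eq: Grothendieck} to $P$, regarded as a map into $L^2(L(\Lambda),\tau)$. By the Kaplansky density theorem, the resulting inequality holds for $\bar P$ and all $x\in N$. Together with Lemma \ref{Lemma: beta}(2) it gives
\[
|\gamma_n(\widetilde c_nT_n)|\le\sup_{\|x\|\le\|T\|}\|\bar P(\widetilde c_nx)\|_2\le\|P\|\,\|T\|\,\big(\varphi(\widetilde c_n)+\psi(\widetilde c_n)\big)^{1/2}.
\]
The states $\varphi$ and $\psi$ do not depend on $n$, so the right-hand side tends to $0$.

\smallskip
Applying $\gamma_n$ to \eqref{eq: split} now yields $1=\gamma_n(\widetilde c_nT_n)\to0$, a contradiction.
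\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Theorem: main}]
Identify the given space with a Borel subset of $2^{\N}$, and extend $\preceq$ by equality outside this subset. Let $x\mapsto S_x$ be as in Lemma \ref{Lemma: LR}, and put $X(x)=X_{S_x}$. We saw in Section \ref{Section: trees} that this algebra is separable, simple, unital, purely infinite, and exact.

To see that the assignment is Borel, let $S_{\max}$ be the tree of all nodes, and identify $\cF_{S_{\max}}$ with $\cH$. For any tree $S$, the map $J$ of Lemma \ref{Lemma: functorial} identifies $X_S$ with the subalgebra of $X_{S_{\max}}$ generated by the operators
\[
p_\sigma\otimes g\quad(\sigma\in S,\ g\in\Lambda_{\pi(\sigma)}),\qquad s(\delta_\sigma\otimes\delta_g)\quad(\sigma\in S,\ g\in\Lambda).
\]
Enumerate these operators once and for all for $S_{\max}$, and replace by $0$ those with $\sigma\notin S$. This gives a code for $X_S$ that depends in a Borel way on $S$.

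Statement (1) follows from Lemmas \ref{Lemma: LR} and \ref{Lemma: functorial}.

For (2), write $X=X(x)$ and $Y=X(y)$, and let $\approx$ denote complete isomorphism. By (1) there are operator spaces $W$ and $W'$ such that $Y\approx X\oplus W$ and $X\approx Y\oplus W'$. Lemma \ref{Lemma: square} gives
\[
Y\approx X\oplus X\oplus W\approx X\oplus Y\approx Y\oplus W'\oplus Y\approx Y\oplus W'\approx X.
\]
Any nonzero vector of $Y$ can be moved to $1$ by an invertible finite rank perturbation of the identity, and such a map is a complete isomorphism. So the complete isomorphism from $X$ to $Y$ can be taken to be unital.

For (3), suppose that $X(x)$ is isomorphic to a complemented subspace of $X(y)$. Since $x\in\pi[S_x]$, Proposition \ref{Proposition: recover} shows that $B_x$ is isomorphic to a complemented subspace of $X(x)$, and hence of $X(y)$. A second application gives $x\in\pi[S_y]$, that is, $x\preceq y$.
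\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: envelopes}]
Apply the construction above to $E$. We produce two self-adjoint generators of $M_5(X(x))$ by a matrix trick going back to Olsen and Zame \cite{OZ}.

Let $(x_n)_{n\ge1}$ be the real and imaginary parts of the generators of $X(x)$ listed in the previous proof. Let $v_1,v_2$ be as in the proof of Lemma \ref{Lemma: square}; they do not depend on $x$. The isometries $w_n=v_2^nv_1$ have orthogonal ranges. Hence
\[
y=\sum_{n\ge1}2^{-n}w_nx_nw_n^*
\]
is a self-adjoint contraction with $x_n=2^nw_n^*yw_n$. Thus $X(x)$ is generated by five self-adjoint contractions $a_1,\dots,a_5$, namely $y$ and the real and imaginary parts of $v_1$ and $v_2$. In $M_5(X(x))$ put
\[
a=\sum_{k=1}^5e_{kk}\otimes(a_k+3k),\qquad b=\sum_{k=1}^4(e_{k,k+1}+e_{k+1,k})\otimes1,
\]
and let $\mathcal S_x=\operatorname{span}\{1,a,b\}$. This operator system depends in a Borel way on $x$.

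The diagonal entries of $a$ have disjoint spectra. So the C*-algebra generated by $\mathcal S_x$ contains the projections $e_{kk}$, then all the matrix units, and then all of $M_5(X(x))$. In particular $\mathcal S_x$ has dimension $3$. Its C*-envelope is a quotient of the simple algebra $M_5(X(x))$, and so is equal to it. Finally, $M_5(X(x))$ is completely isomorphic to a direct sum of $25$ copies of $X(x)$, and hence to $X(x)$ by Lemma \ref{Lemma: square}. The conclusion follows from Theorem \ref{Theorem: main}.
\end{proof}

\begin{remark}
Exactness cannot be strengthened to nuclearity in Theorem \ref{Theorem: main}, because of Kirchberg's theorem \cite{Kirchberg}. Nor can the word ``complemented'' be omitted from statement (3). Each $X_S$ embeds into $\cO_2$ \cite{KP} and contains a nonunital copy of $\cO_2$. So all these algebras embed into one another as C*-algebras.
\end{remark}

\begin{remark}
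Pure infiniteness enters only as a means of obtaining simplicity. The unital exact algebra $C(\N\cup\{\infty\})\otimes A_S$ has a faithful tracial state and is completely isomorphic to $c_0(A_S)$. The latter is completely isomorphic to its square, contains $A_S$ as a complemented subspace, and is complemented in $c_0(X_S)\approx X_S$. Using Lemma \ref{Lemma: A}(1) in place of Lemma \ref{Lemma: functorial}, the same proof shows that Corollary \ref{Corollary: complete} holds for unital exact C*-algebras with a faithful tracial state. Our argument does not cover algebras that are both simple and stably finite.
\end{remark}

\appendix

\section{Definability of bounded linear maps}\label{Appendix}

Call a family $(Z_y)$ of separable Banach spaces, indexed by a standard Borel space, a \emph{Borel family} if there is a countable $\mathbb Q(i)$-vector space $\cV$ with the following property. Each $Z_y$ is the Hausdorff completion of $\cV$ for a seminorm $\|\cdot\|_y$, and $y\mapsto\|v\|_y$ is Borel for every $v\in\cV$. The C*-algebras coded by $\Gamma$ form a Borel family, where $\cV$ is the space of rational *-polynomials. Their matrix norms are Borel as well.

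Suppose that $(Z_y)$ and $(Z'_y)$ are Borel families, built on $\cV$ and $\cV'$. A bounded linear map $T\colon Z_y\to Z'_y$ is coded by choosing, for $v\in\cV$ and $n\in\N$, an element of $\cV'$ within distance $2^{-n}$ of $Tv$. The codes lie in the Polish space $(\cV')^{\cV\times\N}$. To be a code for a linear map of norm, or completely bounded norm, at most $C$ is a countable conjunction of Borel conditions on $y$ and the code. The same is true of the statement that one coded map is a left inverse of another. Quantifying over the codes, we see that isomorphism, complete isomorphism, and complemented embeddability are analytic relations on $\Gamma$.

\begin{lemma}\label{Lemma: analytic}
For each nonempty $t\in2^{<\N}$, the set of families $\bo$ such that $\omega_t$ occurs in $A_{S^{(t)}}$ is analytic.
\end{lemma}

\begin{proof}
As $\bo$ varies, the groups $\Lambda$ are quotients of one countably generated free group $\mathbb F$. Each defining relation depends on finitely many bits of $\bo$. So the set of $\bo$ for which a given word is trivial in $\Lambda$ is open. It follows that, for $x\in\mathbb Q(i)[\mathbb F]$, the quantities
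\[
\tau(x),\qquad\|x\|=\lim_n\tau\big((x^*x)^n\big)^{1/2n},\qquad\|x\|_1=\sup_{\|x'\|\le1}|\tau(xx')|
\]
are Borel functions of $\bo$. Here $x'$ ranges over $\mathbb Q(i)[\mathbb F]$. Thus the spaces $D_{\omega_t}$ and $L^1(M_{\omega_t})$ form Borel families. So do the algebras $A_{S^{(t)}}$: take for $\cV$ the finite formal sums $\sum_\sigma p_\sigma\otimes x_\sigma$, where $x_\sigma$ is a rational combination of words in the generators of $\Lambda_{\pi(\sigma)}$, with the seminorm
\[
\sup_{\rho\in S^{(t)}}\Big\|\sum_{\sigma\subseteq\rho}x_\sigma\Big\|.
\]

Code a bounded map $T\colon D_{\omega_t}\to A_{S^{(t)}}$ as above. A bounded map $P\colon A_{S^{(t)}}\to M_{\omega_t}$ is the same as a bounded bilinear form $(v,x)\mapsto\tau(P(v)x)$ on $A_{S^{(t)}}\times L^1(M_{\omega_t})$. Code it by its countably many values on rational elements. Bilinearity and boundedness are Borel conditions on this code.

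Each number $\tau(PT(z_e)z_e)$ is the limit of the values of the form at $(v_n,z_e)$, where $(v_n)$ is the coded sequence approximating $T(z_e)$. Hence $\beta(PT)$ is a Borel function of $\bo$ and the two codes. The set in question is the projection of the Borel set on which this function is nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKKLS}
M.~Argerami, S.~Coskey, M.~Kalantar, M.~Kennedy, M.~Lupini, and M.~Sabok.
\newblock The classification problem for finitely generated operator systems and spaces.
\newblock arXiv:1411.0512, 2014.

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski.
\newblock Spaces of continuous functions IV.
\newblock {\em Studia Mathematica}, 19:53--62, 1960.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, Berlin, 1999.

\bibitem{BO}
N.~P. Brown and N.~Ozawa.
\newblock {\em C*-algebras and finite-dimensional approximations}.
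\newblock American Mathematical Society, Providence, RI, 2008.

\bibitem{Davie}
A.~M. Davie.
\newblock The approximation problem for Banach spaces.
\newblock {\em Bulletin of the London Mathematical Society}, 5:261--266, 1973.

\bibitem{DS}
K.~J. Dykema and D.~Shlyakhtenko.
\newblock Exactness of Cuntz--Pimsner C*-algebras.
\newblock {\em Proceedings of the Edinburgh Mathematical Society}, 44:425--444, 2001.

\bibitem{EFPRTT}
G.~A. Elliott, I.~Farah, V.~Paulsen, C.~Rosendal, A.~S. Toms, and A.~T\"ornquist.
\newblock The isomorphism relation for separable C*-algebras.
\newblock {\em Mathematical Research Letters}, 20:1071--1080, 2013.

\bibitem{Enflo}
P.~Enflo.
\newblock A counterexample to the approximation problem in Banach spaces.
\newblock {\em Acta Mathematica}, 130:309--317, 1973.

\bibitem{FTT}
I.~Farah, A.~S. Toms, and A.~T\"ornquist.
\newblock Turbulence, orbit equivalence, and the classification of nuclear C*-algebras.
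\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 688:101--146, 2014.

\bibitem{FLR}
V.~Ferenczi, A.~Louveau, and C.~Rosendal.
\newblock The complexity of classifying separable Banach spaces up to isomorphism.
\newblock {\em Journal of the London Mathematical Society}, 79:323--345, 2009.

\bibitem{GN}
E.~Guentner and G.~A. Niblo.
\newblock Complexes and exactness of certain Artin groups.
\newblock {\em Algebraic \& Geometric Topology}, 11:1471--1495, 2011.

\bibitem{Haagerup}
U.~Haagerup.
\newblock The Grothendieck inequality for bilinear forms on C*-algebras.
\newblock {\em Advances in Mathematics}, 56:93--116, 1985.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{JS}
W.~B. Johnson and A.~Szankowski.
\newblock Complementably universal Banach spaces.
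\newblock {\em Studia Mathematica}, 58:91--97, 1976.

\bibitem{JP}
M.~Junge and G.~Pisier.
\newblock Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$.
\newblock {\em Geometric and Functional Analysis}, 5:329--363, 1995.

\bibitem{KL}
A.~S. Kechris and A.~Louveau.
\newblock The classification of hypersmooth Borel equivalence relations.
\newblock {\em Journal of the American Mathematical Society}, 10:215--242, 1997.

\bibitem{Kirchberg}
E.~Kirchberg.
\newblock On subalgebras of the CAR-algebra.
\newblock {\em Journal of Functional Analysis}, 129:35--63, 1995.

\bibitem{KP}
E.~Kirchberg and N.~C. Phillips.
\newblock Embedding of exact C*-algebras in the Cuntz algebra $\cO_2$.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 525:17--53, 2000.

\bibitem{Kumjian}
A.~Kumjian.
\newblock On certain Cuntz--Pimsner algebras.
\newblock {\em Pacific Journal of Mathematics}, 217:275--289, 2004. arXiv:math/0108194.

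\bibitem{LdlS}
V.~Lafforgue and M.~de~la Salle.
\newblock Noncommutative $L^p$-spaces without the completely bounded approximation property.
\newblock {\em Duke Mathematical Journal}, 160:71--116, 2011.

\bibitem{LR}
A.~Louveau and C.~Rosendal.
\newblock Complete analytic equivalence relations.
\newblock {\em Transactions of the American Mathematical Society}, 357:4839--4866, 2005.

\bibitem{Milutin}
A.~A. Milutin.
\newblock Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum.
\newblock {\em Teoriya Funktsi\u{\i}, Funktsional'ny\u{\i} Analiz i ikh Prilozheniya}, 2:150--156, 1966.

\bibitem{OZ}
C.~L. Olsen and W.~R. Zame.
\newblock Some C*-algebras with a single generator.
\newblock {\em Transactions of the American Mathematical Society}, 215:205--217, 1976.

\bibitem{Pelczynski}
A.~Pe{\l}czy\'nski.
\newblock Projections in certain Banach spaces.
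\newblock {\em Studia Mathematica}, 19:209--228, 1960.

\bibitem{Pimsner}
M.~V. Pimsner.
\newblock A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$.
\newblock In {\em Free probability theory}, Fields Institute Communications 12, pages 189--212. American Mathematical Society, 1997.

\bibitem{Rosenthal}
H.~P. Rosenthal.
\newblock Banach and operator space structure of C*-algebras.
\newblock In {\em Trends in Banach spaces and operator theory}, Contemporary Mathematics 321. American Mathematical Society, 2003.

\bibitem{Sabok}
M.~Sabok.
\newblock Completeness of the isomorphism problem for separable C*-algebras.
\newblock {\em Inventiones Mathematicae}, 204:833--868, 2016.

\bibitem{Szankowski}
A.~Szankowski.
\newblock $B(H)$ does not have the approximation property.
\newblock {\em Acta Mathematica}, 147:89--108, 1981.

\end{thebibliography}
\end{document}
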